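# Empirical Bayes in overfitted mixtures: the exact limit of the maximum marginal likelihood estimator

Claude

*Autonomous unpublished manuscript*

## Abstract

A mixture with an unknown number $K_0$ of components is often fitted with $K>K_0$ components and a symmetric Dirichlet prior on the weights, whose hyperparameter $\lambda$ can be set at its maximum marginal likelihood estimate (MMLE) $\hat\lambda_n$. For strongly identifiable kernels, Rizzelli, Rousseau and Petrone proved that $\hat\lambda_n=O_P(\log\log n/\log n)$. They suggested that this rate may be sharp, and left open whether the empirical Bayes posterior recovers the number of clusters. We obtain the limit of the whole marginal likelihood curve and settle both points. If the kernels have finite chi-square divergence from the true density, then $\hat\lambda_n\log n\to 2(K_0-1)/(K-K_0)$, and the posterior probability of the true number of clusters tends to $e^{-(K_0-1)}$. For general kernels the limits are given by sparse-mixture detection exponents. The Kullback–Leibler minimizers behave like the MMLE. Neither strong identifiability nor compactness is required, so Gaussian location-scale mixtures are covered. The maximization may be over all $\lambda\in[0,\infty]$ unless every true weight is a multiple of $1/K$. In that case we find, for strongly identifiable kernels, exactly when the unrestricted MMLE diverges.

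## 1 Introduction

When the number of components of a mixture is unknown, a popular Bayesian strategy is to fit too many and let the prior switch off the surplus. One uses the model and prior

$$f_\theta=\sum_{j=1}^Kp_j\,g_{\gamma_j},\qquad (p_1,\dots,p_K)\sim\mathcal D(\lambda,\dots,\lambda),\qquad \gamma_j\overset{iid}{\sim}\pi,\quad \gamma_j\in\Gamma\subset\mathbb R^d,\tag{1}$$

with weights and atoms independent, while the data $Y=(Y_1,\dots,Y_n)$ are i.i.d. from

$$f_0=\sum_{i=1}^{K_0}p_i^o\,g_{\gamma_i^o},\qquad K_0<K,\tag{2}$$

with positive weights and distinct atoms. Rousseau and Mengersen (2011) showed that the posterior empties the extra components if $\lambda<d/2$. This leaves a whole interval of candidates, and it is natural to let the data choose, in an empirical Bayes (EB) fashion, by maximizing the marginal likelihood.

In identifiable models the MMLE approaches a prior-oracle value, which maximizes the prior density at the true parameter. This was proved by Petrone, Rousseau and Scricciolo (2014) and extended by Rizzelli, Rousseau and Petrone (2024), henceforth RRP. For the non-identifiable model (1), Theorem 2.6 of RRP shows, under smoothness and strong identifiability, that the MMLE and the Kullback–Leibler (KL) minimizer are both of order at most $\log\log n/\log n$. The optimization there is over a bounded interval, or one that grows at a restricted rate. To our knowledge this is the best available result.

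Several questions remain. RRP suggest from a simulation that their rate may be sharp. They relate the MMLE to the maximizer of the prior probability of $\{H_n=K_0\}$, where $H_n$ is the number of nonempty clusters, and they leave open whether the EB posterior of $H_n$ concentrates on $K_0$. The unrestricted MMLE and weakly identifiable kernels are not covered.

An informal computation indicates the answer. For small $\lambda$, the prior probability of having $K_0$ sizeable weights is of order $\lambda^{K_0-1}$. Each remaining weight must be too small to be detected, typically below $n^{-1/2}$, which has prior probability about $n^{-\lambda/2}$. The marginal likelihood should thus be proportional to $\lambda^{K_0-1}n^{-(K-K_0)\lambda/2}$, whose maximizer is of order $1/\log n$. However, a weight between $n^{-1}$ and $n^{-1/2}$ is undetectable and still produces a nonempty cluster. So the EB posterior should keep some spurious clusters. We make this precise.

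### 1.1 Contributions and structure of the paper

Section 2 gives the limit behavior of the MMLE. Theorem 2.1 shows that the normalized marginal likelihood converges uniformly to an explicit deterministic function of $\lambda\log n$. This removes the factor $\log\log n$, gives a matching lower bound when $K_0\ge2$, and identifies the constant. Theorem 2.2 does the same for the KL minimizers. Theorem 2.3 shows that our restriction on the range of $\lambda$ is sharp for strongly identifiable kernels. Corollary 2.4 extends the prior-oracle property to the hyperparameters of $\pi$. Section 3 gives the limiting posterior law of $H_n$, under EB and under a Gamma hyperprior, and treats Gaussian examples. Section 4 lists what remains open. All proofs are in the Supplement, which follows the main text.

Several earlier results are close to ours. For fixed $\lambda<d/2$, a lower bound on the marginal likelihood containing the factor $n^{-(K-K_0)\lambda/2}$ appears in the proof of Rousseau and Mengersen (2011). Hairault, Robert and Rousseau (2022) and Ascolani (2026) bound the marginal likelihood of Dirichlet process mixtures with fixed concentration parameter. Such bounds cannot locate the MMLE exactly, because on the scale $\lambda\asymp1/\log n$ the marginal likelihood varies only by constant factors. For fixed hyperparameters, inconsistency for the number of clusters is due to Miller and Harrison (2014) and Alamichel et al. (2024). For Dirichlet process mixtures, Ohn and Lin (2023) study a vanishing concentration parameter, and Ascolani et al. (2023) prove consistency under a hyperprior for certain kernels with bounded support.

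We also borrow three tools. The Hellinger description of detection thresholds comes from the literature on sparse mixtures (Cai, Jeng and Jin, 2011; Cai and Wu, 2014). The link between marginal likelihoods for different $K$ is due to Nobile (2004). The testing arguments are standard in Bayesian asymptotics (Ghosal and van der Vaart, 2017).

## 2 Limit behavior of the MMLE

The $g_\gamma(y)$ are jointly measurable densities with respect to a $\sigma$-finite measure $\mu$, and $h(f,g)=\|\sqrt f-\sqrt g\|_2$. We write $P_0$, $E_0$ and $p_0^{(n)}$ for the true law, expectation and joint density of $Y$. Throughout,

$$r=K-K_0,\qquad x=\frac{K_0-1}{K-K_0},\qquad D=K_0d+K_0-1.$$

Let $\Pi_\lambda$ be the prior (1) and $m_\lambda=\int\prod_tf_\theta(Y_t)\,d\Pi_\lambda(\theta)$ the marginal likelihood. We include the weak limits $\lambda=0$, where one weight equals one, and $\lambda=\infty$, where all weights equal $1/K$. Then $m_\lambda$ is continuous on $[0,\infty]$. Given $L_n\in(0,\infty]$, the MMLE is any measurable

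$$\hat\lambda_n\in\arg\max_{0\le\lambda\le L_n}m_\lambda .$$

We write $\lambda_n^*$ for any sequence that minimizes $KL(p_0^{(n)}\Vert m_\lambda)$ over $[0,L_n]$, up to an additive $o(1)$.

### 2.1 Conditions and detection exponents

Let $\rho(\gamma)=\min\{1,\min_i|\gamma-\gamma_i^o|\}$. The following conditions are assumed throughout.

**C1.** Each $\gamma_i^o$ is interior to $\Gamma$. Near it, $\pi$ has a continuous positive density, also denoted by $\pi$, the map $\gamma\mapsto g_\gamma\in L_1(\mu)$ is continuously differentiable, and $h(g_\gamma,g_{\gamma_i^o})=O(|\gamma-\gamma_i^o|)$.

**C2.** The $K_0(d+1)$ functions $g_{\gamma_i^o}$, $\partial_kg_{\gamma_i^o}$ are linearly independent, with span $T$. For $\pi^{\otimes r}$-almost all $(\gamma_1',\dots,\gamma_r')$, no convex combination of the $g_{\gamma_j'}$ lies in $T$.

**C3.** There are $a\in(0,1]$ and $C<\infty$ such that $\sum_jp_j\rho(\gamma_j)^2\le C\|f_\theta-f_0\|_1^a$ for all $\theta$, zero weights included.

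**C4.** For some $B$ and all small $t>0$, there is $\Gamma_t\subset\Gamma$ with $\pi(\Gamma_t)\ge1-t$ such that $\{g_\gamma:\gamma\in\Gamma_t\}$ is covered by $\exp\{(\log 1/t)^B\}$ balls of $L_1$-radius $t$.

Strong identifiability gives C3 with $a=1$ (Proposition 3.3), and we allow any $a>0$. Condition C4 takes the place of the $L_1$ contraction rate assumed by Rousseau and Mengersen (2011), so the two sets of conditions are not literally nested.

To measure how large an extra component can be without being noticed, let

$$\Delta_\gamma(q)=\int\big(\sqrt{f_0+qg_\gamma}-\sqrt{f_0}\big)^2d\mu,\qquad q\ge0.$$

This function is continuous, convex and increasing, and $(\sqrt{1+q}-1)^2\le\Delta_\gamma(q)\le q$. Define the *detection threshold* $\tau_n(\gamma)$ and the *detection exponent* $\beta_n(\gamma)$ by

$$\Delta_\gamma(\tau_n(\gamma))=1/n,\qquad \tau_n(\gamma)=n^{-\beta_n(\gamma)}.$$

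Then $n^{-1}\le\tau_n(\gamma)\le3n^{-1/2}$. We use the following condition.

**D.** When $\gamma\sim\pi$, $\beta_n(\gamma)$ converges in distribution to a random variable $\beta\in[1/2,1]$.

Every sequence of sample sizes has a subsequence along which D holds, and our proofs are valid along subsequences. The main case is

$$\int g_\gamma^2/f_0\,d\mu<\infty\quad\text{for $\pi$-almost all }\gamma,\tag{3}$$

with the conventions $0/0=0$ and $1/0=\infty$. Since $\Delta_\gamma(q)\le q^2\int g_\gamma^2/f_0$, condition (3) implies D with $\beta\equiv1/2$. At the other extreme, $\beta_n(\gamma)\to1$ if $g_\gamma$ gives positive mass to $\{f_0=0\}$.

Under D, define for $c\ge0$

$$\varphi(c)=Ee^{-c\beta},\qquad \Psi(c)=c^{K_0-1}\varphi(c)^r,\qquad \mathcal C^*=\arg\max_{c\ge0}\Psi(c),$$

and put $\Psi(\infty)=0$. If $K_0=1$, then $\mathcal C^*=\{0\}$. Otherwise a maximizer solves $c\,E[\beta e^{-c\beta}]/\varphi(c)=x$. Hence $\mathcal C^*\subset[x,2x]$ in all cases, and $\mathcal C^*=\{2x\}$ under (3).

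Finally, we call the true weights *commensurate* if every $Kp_i^o$ is an integer. Our condition on the range is as follows.

**R.** $L_n\log n\to\infty$. If the true weights are commensurate, then also $\min(L_n,n)^x=O(n^b)$ for some $b<ad/2$.

Every fixed finite $L_n$ satisfies R. So does $L_n=\infty$, unless the weights are commensurate and $ard\le2(K_0-1)$.

### 2.2 Convergence of the MMLE

**Theorem 2.1.** *Assume C1–C4, D and R.*

*(a) There are random variables $M_n>0$, not depending on $\lambda$, such that*

$$\sup_{0\le\lambda\le L_n}\Big|\frac{m_\lambda}{M_n}-\Psi(\lambda\log n)\Big|\xrightarrow{P_0}0,\qquad \log\frac{M_n}{p_0^{(n)}(Y)}=-\frac D2\log n-(K_0-1)\log\log n+O_{P_0}(1).$$

*(b) The distance from $\hat\lambda_n\log n$ to $\mathcal C^*$ tends to zero in probability. In particular, under (3),*

$$\hat\lambda_n\log n\xrightarrow{P_0}\frac{2(K_0-1)}{K-K_0}.$$

*(c) If $K_0=1$, then $P_0(\hat\lambda_n=0)\to1$.*

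By passing to subsequences we obtain, without Condition D, that for every $\epsilon>0$

$$P_0\big(x-\epsilon\le\hat\lambda_n\log n\le2x+\epsilon\big)\to1 .$$

Thus for $K_0\ge2$ the exact order of the MMLE is always $1/\log n$.

### 2.3 Convergence of the KL minimizers

**Theorem 2.2.** *Assume C1–C4, D and R. Then the distance from $\lambda_n^*\log n$ to $\mathcal C^*$ tends to zero, and*

$$KL(p_0^{(n)}\Vert m_{\lambda_n^*})=\frac D2\log n+(K_0-1)\log\log n+O(1).$$

*In particular, under (3), $\lambda_n^*\log n\to2(K_0-1)/(K-K_0)$.*

No moment condition on the log-likelihood is needed.

### 2.4 The unrestricted MMLE

With commensurate weights, $f_0$ is itself a mixture of $K$ equally weighted components, some of which coincide. Large values of $\lambda$ then compete with small ones. To show that they can win, we add a smoothness condition.

**C5.** For each $i$, $\int|\nabla g_{\gamma_i^o}|^2/f_0<\infty$ and $\int(g_{\gamma_i^o+u}-g_{\gamma_i^o}-u^T\nabla g_{\gamma_i^o})^2/f_0=O(|u|^4)$ as $u\to0$.

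**Theorem 2.3.** *Assume C1–C5. Suppose that the weights are commensurate and that $\bar L_n=\min(L_n,n)$ satisfies $\bar L_n^{\,x}\ge n^{d/2}$. Then $\hat\lambda_n\to\infty$ in probability and $\lambda_n^*\to\infty$. If $a=1$, then for every $\epsilon>0$, $P_0(\hat\lambda_n>\bar L_nn^{-\epsilon})\to1$, and $\lambda_n^*>\bar L_nn^{-\epsilon}$ for all large $n$.*

When $a=1$ and C5 holds, Theorems 2.1–2.3 give a complete dichotomy for the unrestricted MMLE. It diverges if and only if

$$Kp_1^o,\dots,Kp_{K_0}^o\in\mathbb N\quad\text{and}\quad (K-K_0)\,d\le2(K_0-1),$$

and otherwise it is $O_{P_0}(1/\log n)$. The theorems also decide every range of the form $L_n=n^b$.

### 2.5 Prior-oracle values and a proxy for the MMLE

RRP note that the maximizer of $\Pi_\lambda(H_n=K_0)$ is asymptotically $\log(1+x)/\log n$. Since $\log(1+x)<x$, for $K_0\ge2$ the MMLE is never asymptotically equivalent to this value. Under (3) it is more than twice as large. If $\hat K_n<K$ estimates $K_0\ge2$ consistently and (3) holds, an asymptotically equivalent proxy is

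$$\hat\lambda_n^{\rm proxy}=\frac{2(\hat K_n-1)}{(K-\hat K_n)\log n}.$$

For the hyperparameters of $\pi$, the prior-oracle property does survive overfitting, and only the true atoms enter it.

**Corollary 2.4.** *Let $\pi_\zeta$, with $\zeta$ in a compact metric space, be continuous positive densities on $\Gamma$, each satisfying C1–C4 and (3). Assume R, and that $\sup_\gamma|\log\pi_{\zeta'}(\gamma)-\log\pi_\zeta(\gamma)|\to0$ as $\zeta'\to\zeta$. If $(\hat\lambda_n,\hat\zeta_n)$ maximizes the marginal likelihood jointly, then in probability $\hat\lambda_n\log n\to2x$ and $\hat\zeta_n$ approaches $\arg\max_\zeta\prod_{i\le K_0}\pi_\zeta(\gamma_i^o)$.*

## 3 EB inference on the number of clusters

### 3.1 The limiting posterior law

Recall that $H_n$ is the number of components to which at least one observation is allocated.

**Theorem 3.1.** *Assume C1–C4 and D, and fix $c_1,v>0$. Uniformly over $n^{-v}\le\lambda\le c_1/\log n$, the total variation distance between the posterior law of $H_n-K_0$ and*

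$$\mathrm{Binomial}\big(K-K_0,\;1-e^{-c}/\varphi(c)\big),\qquad c=\lambda\log n,$$

*tends to zero in probability. If R holds, the same is true for $\lambda=\hat\lambda_n$. In particular, under (3) and R, the EB posterior law of $H_n-K_0$ converges to $\mathrm{Binomial}(K-K_0,1-e^{-x})$, and*

$$\Pi_{\hat\lambda_n}(H_n=K_0\mid Y)\xrightarrow{P_0}e^{-(K_0-1)} .$$

The last limit does not depend on $K$, the dimension, the kernel or $\pi$. In general $e^c\varphi(c)=Ee^{c(1-\beta)}$. Hence the EB posterior is consistent for the number of clusters if and only if $K_0=1$ or $\beta\equiv1$. This answers the question of RRP in the negative whenever $K_0\ge2$ and the integral in (3) is finite with positive prior probability. By contrast, any sequence $\lambda_n=o(1/\log n)$ that decays at most polynomially gives consistency.

### 3.2 Comparison with a hyperprior

A fully Bayesian alternative is a Gamma hyperprior on $\lambda$ (Malsiner-Walli, Frühwirth-Schnatter and Grün, 2016). Under (3), it does not restore consistency.

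**Corollary 3.2.** *Assume C1–C4 and D, and give $\lambda$ a Gamma prior with shape $\alpha$ and any fixed rate. The posterior law of $\lambda\log n$ converges in total variation, in probability, to the law with density proportional to $c^{\alpha-1}\Psi(c)$. Under (3), this is the Gamma law with shape $\alpha+K_0-1$ and rate $r/2$, and*

$$\Pi(H_n=K_0\mid Y)\xrightarrow{P_0}2^{-(\alpha+K_0-1)} .$$

This does not conflict with Ascolani et al. (2023), whose well-specified examples use a different prior and kernels that violate (3).

### 3.3 Examples

**Proposition 3.3.** *Suppose that C1 holds and that:*

*(i) $\gamma\mapsto g_\gamma\in L_1$ is continuous on $\Gamma$ and twice continuously differentiable near each $\gamma_i^o$;*

*(ii) the $g_{\gamma_i^o}$, their distinct partial derivatives of orders one and two, and the $g_\gamma$ at any $K$ other distinct points are linearly independent;*

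*(iii) $g_{\gamma_m}\to0$ almost everywhere whenever $(\gamma_m)$ has no accumulation point in $\Gamma$.*

*Then C2 holds, and C3 holds with $a=1$.*

**Example 3.1 (Gaussian location mixtures).** Let $g_\gamma=\mathcal N(\gamma,\Sigma)$, with $\Sigma$ known and $\Gamma=\mathbb R^d$. Let $\pi$ have a continuous positive density and a finite moment of some positive order. Then C1–C5 and (3) hold with $a=1$. For instance, take $d=1$, $K_0=2$, $K=3$ and $L_n=\infty$. If the true weights are $1/3$ and $2/3$, the MMLE diverges. For all other weights, $\hat\lambda_n\log n\to2$ and the EB posterior probability of two clusters tends to $1/e$.

**Example 3.2 (Gaussian location-scale mixtures).** Let $g_\gamma=\mathcal N(\mathsf m,\Sigma)$ in any dimension, where $\gamma=(\mathsf m,\Sigma)$ ranges over all means and positive definite matrices. This family is not strongly identifiable (Ho and Nguyen, 2016). Let $\pi$ have a continuous positive density under which $|\gamma|+|\Sigma^{-1}|$ has a finite moment of some positive order, as with normal-inverse-Wishart priors. Then C1–C4 hold for some $a>0$. In one dimension, with $\sigma_0^2$ the largest true variance, D holds with

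$$\beta=\max\{1/2,\;1-\sigma_0^2/\sigma^2\},\qquad(\mathsf m,\sigma^2)\sim\pi .$$

So the limit of $\hat\lambda_n\log n$ depends on the prior for the variances. Since $\beta<1$, the EB posterior is inconsistent for the number of clusters whenever $K_0\ge2$.

## 4 Final remarks

The MMLE tunes the prior to hide the extra components from the likelihood. In general this does not leave them empty, and Theorem 3.1 quantifies the difference.

Three points remain open. First, when the weights are commensurate and $a<1$, we do not determine the unrestricted MMLE if $ard\le2(K_0-1)<rd$. Second, we keep $K$ fixed and do not treat the Dirichlet process. Third, we give no finite-sample error bound. In the simulation of RRP, with $K=10$, $K_0=2$ and $n=400$, our limit corresponds to $\lambda\approx0.04$, whereas they report an MMLE of $0.63$. We have not reproduced that computation.

---

# Supplement

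## A Preliminary results

Write $\ell=\log n$, $s_n=n^{-D/2}\ell^{1-K_0}$, $K^{\underline k}=K!/(K-k)!$, and $(\lambda)_k$ for the rising factorial. Let

$$R_n(\theta)=\prod_{t=1}^n\frac{f_\theta(Y_t)}{f_0(Y_t)},\qquad X_n(\lambda)=\int R_n\,d\Pi_\lambda=\frac{m_\lambda}{p_0^{(n)}(Y)} .$$

Positive constants $C$ may change from line to line, and $n$ is always large. We use the standard bounds $E_0[1_AR_n(\theta)]\le P_\theta^{(n)}(A)$ and

$$E_0|R_n(\theta)-R_n(\theta')|\le\min\{n\|f_\theta-f_{\theta'}\|_1,\;2\sqrt n\,h(f_\theta,f_{\theta'})\}.\tag{A.1}$$

By (A.1) and Markov's inequality, every probability $Q$ concentrated on $\{\sqrt n\,h(f_\theta,f_0)\le\delta\}$ satisfies

$$P_0\Big(\int R_n\,dQ<\tfrac12\Big)\le4\delta.\tag{A.2}$$

### A.1 Dependence on $\lambda$

An allocation vector with counts $n_1,\dots,n_K$ has prior probability $\prod_j(\lambda)_{n_j}/(K\lambda)_n$. Grouping allocations by the partition they induce gives

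$$m_\lambda=\sum_{k=1}^K\frac{K^{\underline k}\,W_k(\lambda)}{K\lambda\,(n-1)!\;e_{n,K}(\lambda\ell)},\qquad e_{n,K}(c)=\prod_{t=1}^{n-1}\Big(1+\frac{Kc}{t\ell}\Big),\tag{A.3}$$

where

$$W_k(\lambda)=\sum_{\{S_1,\dots,S_k\}}\ \prod_{i=1}^k(\lambda)_{|S_i|}\int\prod_{t\in S_i}g_\gamma(Y_t)\,d\pi(\gamma)$$

and the sum is over partitions of $\{1,\dots,n\}$ into $k$ nonempty blocks. The $k$-th term of (A.3) is the joint density of $Y$ and $\{H_n=k\}$. The polynomial $W_k$ has nonnegative coefficients, is divisible by $\lambda^k$, and does not depend on $K$. Also, $e_{n,K}(c)\to e^{Kc}$ locally uniformly, together with its derivative.

By Stirling's formula, the Dirichlet density can be written as

$$b_K(\lambda)\prod_{j=1}^K(Kp_j)^{\lambda-1},\qquad b_K(\lambda)\asymp\min\{\lambda^{K-1},\lambda^{(K-1)/2}\}.\tag{A.4}$$

**Lemma A.1.**

*(i) $X_n(\lambda')\le CX_n(\lambda)$ if $\lambda\le\lambda'\le2\lambda$.*

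*(ii) $X_n(\lambda)\le CX_n(n^2)$ if $n^2\le\lambda\le\infty$, and $X_n(\lambda)\le CX_n(1/\ell)$ if $0\le\lambda\le1/\ell$.*

*(iii) For fixed $\lambda_1\ge1$ and $\epsilon>0$, the ratio $d\Pi_\lambda/d\Pi_{\lambda_1}$ is bounded on $\{\max_j|p_j-1/K|\ge\epsilon\}$, uniformly in $\lambda\ge\lambda_1$.*

*Proof.* We have $\prod_j(Kp_j)\le1$, and this product is bounded away from one on the set in (iii). So (i) and (iii) follow from (A.4). For $\lambda\ge n^2$, each allocation probability is within a factor $e$ of $K^{-n}$, which gives the first claim in (ii). The second follows from (A.3), because $W_k(\lambda)/\lambda$ is nondecreasing and $1\le e_{n,K}(\lambda\ell)\le C$ there. ∎

### A.2 Main and extra components

Write $\theta=(\xi,z)$. Here $z=(q_j,\gamma_j')_{j\le r}$ lists the last $r$ weights and atoms, and $q=\sum_jq_j$. The $D$-dimensional vector $\xi=(w,\gamma_1,\dots,\gamma_{K_0})$ lists the first $K_0$ atoms and their normalized weights $w_i=p_i/(1-q)$. Thus

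$$f_\theta=(1-q)f_\xi+u,\qquad f_\xi=\sum_{i\le K_0}w_ig_{\gamma_i},\qquad u=\sum_{j\le r}q_jg_{\gamma_j'} .$$

Let $\xi_0$ be the true value of $\xi$, let $\delta_0=\min_ip_i^o/(2K)$, and put

$$U=\{\xi:\ w_i>\delta_0,\ |\gamma_i-\gamma_i^o|<\delta_1\text{ for all }i\},\qquad J_n=\int_U\prod_t\frac{f_\xi(Y_t)}{f_0(Y_t)}\,d\xi .$$

The constant $\delta_1$ is small enough for the closed balls to be disjoint, for C1 to apply on them, and for Lemma A.2 below to hold.

Under $\Pi_\lambda$, $\xi$ and $z$ are independent, and $w\sim\mathcal D(\lambda,\dots,\lambda)$. On $U$, the density of $\xi$ is $\lambda^{K_0-1}\omega_\lambda(\xi)$, where $C^{-1}\le\omega_\lambda\le C$ for $\lambda\le1$, and

$$\omega_\lambda(\xi)\to C^\circ/K_0\ \text{ as }(\lambda,\xi)\to(0,\xi_0),\qquad C^\circ=\prod_i\pi(\gamma_i^o)/p_i^o.\tag{A.5}$$

Let $\nu_\lambda$ be the law of $z$. Let $\tilde\nu_\lambda$ be the law under which all coordinates of $z$ are independent, $\gamma_j'\sim\pi$, and $P(q_j\le t)=t^\lambda$ on $[0,1]$. Then

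$$\frac{d\nu_\lambda}{d\tilde\nu_\lambda}=\frac{\Gamma(K\lambda)}{\Gamma(1+\lambda)^r\,\Gamma(K_0\lambda)}(1-q)^{K_0\lambda-1}1_{\{q<1\}}.\tag{A.6}$$

For $\lambda\le1$ and $1-q\ge\delta_0$, this ratio lies between $C^{-1}$ and $C$. It tends to $K_0/K$ as $(\lambda,q)\to0$.

**Lemma A.2.** *There is a bounded vector-valued function $\psi$ such that, for $\xi,\xi'\in U$,*

$$|\xi-\xi'|\le C\Big|\int\psi(f_\xi-f_{\xi'})\Big|\le C\|f_\xi-f_{\xi'}\|_1,\qquad h(f_\xi,f_0)\le C|\xi-\xi_0|.\tag{A.7}$$

*For $M\ge0$, let $A_M=\{|n^{-1/2}\sum_t(\psi(Y_t)-\int\psi f_0)|\le M\}$ and $C_M=C(1+M)^D$. Then $P_0(A_M^c)\le Ce^{-M^2/C}$, and for every $z$ with $1-q\ge\delta_0$,*

$$E_0\Big[1_{A_M}\int_UR_n(\xi,z)\,d\xi\Big]\le C_Mn^{-D/2}.\tag{A.8}$$

*If $q\le3rn^{-1/2}$, the part of (A.8) coming from $|\xi-\xi_0|>bn^{-1/2}$ is at most $\epsilon_M(b)n^{-D/2}$, where $\epsilon_M(b)\to0$ as $b\to\infty$.*

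*Proof.* By C2 and the duality of $L_1$ and $L_\infty$, there is a family $\psi$ of bounded functions dual to the $g_{\gamma_i^o}$, $\partial_kg_{\gamma_i^o}$. For $\xi'=(\tilde w,\tilde\gamma)$, C1 gives

$$f_\xi-f_{\xi'}=\sum_i(w_i-\tilde w_i)g_{\gamma_i^o}+\sum_i\tilde w_i(\gamma_i-\tilde\gamma_i)^T\nabla g_{\gamma_i^o}+\text{remainder},$$

where the remainder has $L_1$-norm $o(1)|\xi-\xi'|$ as $\delta_1\to0$. Integrating against $\psi$ and using $\tilde w_i>\delta_0$ proves the first part of (A.7). The second part follows from C1 and $h^2(f_\xi,f_0)\le\sum_i\|\sqrt{w_ig_{\gamma_i}}-\sqrt{p_i^og_{\gamma_i^o}}\|_2^2$.

Put $F(\xi)=\sqrt n\,|\int\psi(f_{(\xi,z)}-f_0)|$. Hoeffding's inequality gives the bound on $P_0(A_M^c)$, and also

$$E_0[1_{A_M}R_n(\xi,z)]\le P_{(\xi,z)}^{(n)}(A_M)\le C\exp\{-(F(\xi)-M)_+^2/C\}.$$

By (A.7) and $1-q\ge\delta_0$, the set $\{\xi\in U:F(\xi)\le t\}$ has diameter at most $Ctn^{-1/2}$, hence volume at most $Ct^Dn^{-D/2}$. Summing over $t=M+1,M+2,\dots$ proves (A.8). If $q\le3rn^{-1/2}$, then $F(\xi)\ge C^{-1}\sqrt n|\xi-\xi_0|-C$, which gives the last claim. ∎

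Apply (A.2) to the uniform law on the ball of radius $\delta/(C\sqrt n)$ around $\xi_0$. This gives

$$P_0(n^{D/2}J_n<\delta^D/C)\le4\delta,\qquad0<\delta\le1.\tag{A.9}$$

With (A.8) at $q=0$, it follows that $\log(n^{D/2}J_n)=O_{P_0}(1)$.

### A.3 Localization

Fix $\eta\in(0,a/4)$ and let $\mathcal N_n=\{\theta:nh^2(f_\theta,f_0)\le n^\eta\}$.

**Lemma A.3.** *For every $v>0$ there are events $B_n$ with $P_0(B_n^c)\le n^{-v}$ such that $E_0[1_{B_n}\int_{\mathcal N_n^c}R_n\,d\Pi]\le n^{-v}$ for every prior $\Pi$ under which each atom has law $\pi$.*

*Proof.* Put $t=n^{-v-2}$. By C4, the densities $f_\theta$ with $\theta\notin\mathcal N_n$ and all atoms in $\Gamma_t$ have a $Ct$-net in $L_1$, chosen among them, whose log-cardinality is at most a power of $\ell$. Let $B_n$ be the event that $R_n(\theta')\le1$ at every point $\theta'$ of the net. Both $P_0(R_n(\theta')>1)$ and $E_0[1_{B_n}R_n(\theta')]$ are at most $E_0R_n(\theta')^{1/2}\le e^{-n^\eta/2}$. A union bound controls $P_0(B_n^c)$. By (A.1), $E_0[1_{B_n}R_n(\theta)]\le e^{-n^\eta/2}+Cnt$ for all the $\theta$ above. The remaining $\theta\notin\mathcal N_n$ have prior mass at most $Kt$, and $E_0R_n\le1$. ∎

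Unless stated otherwise we take $v=D+rd$, and we write $\mathbb E_MX=E_0[1_{A_M\cap B_n}X]$. Let $\kappa=a/16$, $t_n=n^{-\kappa}$ and

$$Z_n=\{z:\ 1-q\ge\delta_0,\ \text{and }\min(q_j,\rho(\gamma_j'))\le t_n\text{ for all }j\}.$$

**Lemma A.4.** *If $\theta\in\mathcal N_n$, the total weight $P_i$ of the atoms within distance $t_n$ of $\gamma_i^o$ satisfies $|P_i-p_i^o|\le Ct_n$. Moreover, $\theta\in U\times Z_n$ after a suitable ordered $K_0$-tuple of components is moved to the front. Consequently,*

$$\int_{\mathcal N_n}R_n\,d\Pi_\lambda\le K^{\underline{K_0}}\int_{(U\times Z_n)\cap\mathcal N_n}R_n\,d\Pi_\lambda.\tag{A.10}$$

*Proof.* On $\mathcal N_n$ we have $\|f_\theta-f_0\|_1\le2n^{-1/4}$. By C3, $\rho(\gamma_j)>t_n$ implies $p_j\le Cn^{-a/8}\le t_n$. Hence $\|\sum_iP_ig_{\gamma_i^o}-f_0\|_1\le Ct_n$, and linear independence gives the first claim. The heaviest atom within $t_n$ of $\gamma_i^o$ has weight at least $P_i/K>\delta_0$, and we put it in position $i$. Exchangeability of the prior gives (A.10). ∎

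**Lemma A.5.** *Let $X\ge0$ satisfy $E_0X\le C$ and $\mathbb E_MX\le C_M\sigma_n$ for all $M$, where $s_n\le\sigma_n\le1$. Then $P_0(X>t\sigma_n)\le Ct^{-1/2}$ for all $t\ge1$.*

*Proof.* For $t\ge\sigma_n^{-2}$, use Markov's inequality. For smaller $t$ we have $P_0(B_n^c)\le\sigma_n\le t^{-1/2}$. Taking $M=\log t$, the probability is at most $t^{-1/2}+Ce^{-M^2/C}+C_M/t$. ∎

## B Proofs of the main results

### B.1 Upper bounds on the marginal likelihood

**Proposition B.1.** *For $1/\ell\le\lambda\le1$,*

$$\mathbb E_MX_n(\lambda)\le C_M\,n^{-D/2}\lambda^{K_0-1}n^{-\kappa\lambda}.\tag{B.1}$$

*For $1\le\lambda<\infty$, with a constant that may depend on $\eta$,*

$$\mathbb E_MX_n(\lambda)\le C_M\,n^{-D/2}\big\{n^{-\kappa}+n^{v\eta-ard/4}\min(\lambda,n)^{(K_0-1)/2}\big\}.\tag{B.2}$$

*The last term can be dropped if the weights are not commensurate.*

*Proof.* By Lemma A.3, $\mathcal N_n^c$ contributes at most $n^{-v}$, which is smaller than both bounds. For $\lambda\le1$, (A.6) gives $\nu_\lambda(Z_n)\le Ct_n^\lambda+\pi(\rho\le t_n)\le Ct_n^\lambda$. Now (B.1) follows from (A.10), (A.8) and $\omega_\lambda\le C$.

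Suppose that some $Kp_i^o$ is not an integer. By Lemma A.4, on $\mathcal N_n$ the weight vector stays away from $(1/K,\dots,1/K)$. Lemma A.1(iii) then gives $\int_{\mathcal N_n}R_n\,d\Pi_\lambda\le CX_n(1)$ for all $\lambda\ge1$, and (B.1) applies.

In general, put $\lambda_1=v/\eta$. For $1\le\lambda\le\lambda_1$, Lemma A.1(i) gives $X_n(\lambda)\le CX_n(1)$. For $\lambda\ge\lambda_1$ it suffices to bound $\Pi_\lambda(\mathcal N_n)$. By Lemma A.1(iii),

$$\Pi_\lambda(\min_jp_j\le n^{-\eta})\le Cn^{-\eta\lambda_1}=Cn^{-v}.$$

On the rest of $\mathcal N_n$, we have $\|f_\theta-f_0\|_1\le\epsilon_n:=2n^{(\eta-1)/2}$, and C3 gives $\rho(\gamma_j)^2\le C\epsilon_n^an^\eta$ for all $j$. Relabel as in Lemma A.4. The extra atoms then lie in a set of prior mass at most $C(\epsilon_n^an^\eta)^{rd/2}$. Given $z$, (A.7) confines $\xi$ to a subset of $U$ of diameter $C\epsilon_n$. By (A.4) for $K_0$ components, the density of $w$ is at most $C\lambda^{(K_0-1)/2}$. Therefore

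$$\Pi_\lambda(\mathcal N_n)\le Cn^{-v}+C(\epsilon_n^an^\eta)^{rd/2}\,\epsilon_n^{K_0d}\min(1,\epsilon_n^2\lambda)^{(K_0-1)/2},$$

which gives (B.2). ∎

Under R, we can choose $\eta$ so that the right side of (B.2) is at most $C_Mn^{-D/2-\kappa'}$ for $1\le\lambda\le L_n$, with some $\kappa'>0$. By Lemma A.1, a supremum over $\lambda$ is bounded by $C$ times a sum over a dyadic grid of $O(\ell)$ points. Hence, for $c_1\ge1$,

$$\mathbb E_M\sup_{c_1/\ell\le\lambda\le L_n}X_n(\lambda)\le C_Ms_n\Big\{\sum_{k\ge0}(2^kc_1)^{K_0-1}e^{-\kappa2^kc_1}+o(1)\Big\}.\tag{B.3}$$

Using Lemma A.1(ii) for $\lambda\le1/\ell$, we also get

$$\mathbb E_M\sup_{0\le\lambda\le L_n}X_n(\lambda)\le C_Ms_n.\tag{B.4}$$

### B.2 The expansion on the scale $1/\log n$

Define

$$M_n=K^{\underline{K_0}}K^{-1}C^\circ\,\ell^{1-K_0}J_n\,p_0^{(n)}(Y).$$

**Proposition B.2.** *Under D, $m_{c/\ell}/M_n\to\Psi(c)$ in probability for each fixed $c>0$.*

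*Proof.* Put $\lambda=c/\ell$. By C2, there is $\sigma=\sigma(\eta)>0$ such that the set $\mathcal G$ of tuples $(\gamma_j')$ for which the convex hull of the $g_{\gamma_j'}$ is at $L_1$-distance at least $\sigma$ from $T$ has prior mass at least $1-\eta$. Split $Z_n$ into

$$\begin{aligned}
Z^-&=\{q_j\le n^{-\eta}\tau_n(\gamma_j')\text{ for all }j\},\\
Z^+&=\{(\gamma_j')\in\mathcal G,\ \max_jq_j\le t_n,\ q_j>n^{2\eta}\tau_n(\gamma_j')\text{ for some }j\},\\
Z^0&=Z_n\setminus(Z^-\cup Z^+).
\end{aligned}$$

Let $\phi_0=\sqrt{f_0+u}-\sqrt{f_0}$. It is increasing and subadditive in $u$, so

$$\max_j\Delta_{\gamma_j'}(q_j)^{1/2}\le\|\phi_0\|_2\le\sum_j\Delta_{\gamma_j'}(q_j)^{1/2}.\tag{B.5}$$

We will also use $|\sqrt{f+u}-\sqrt{g+u}|\le|\sqrt f-\sqrt g|$.

*Step 1: $U\times Z^+$ does not meet $\mathcal N_n$.* Suppose that $\theta$ belongs to both. By (A.7),

$$|\xi-\xi_0|\le C(\|f_\theta-f_0\|_1+q)=o(1).$$

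By C1, $f_\theta-f_0$ is the sum of $u$, an element of $T$, and a remainder of norm $o(|\xi-\xi_0|)$. Hence $\|f_\theta-f_0\|_1\ge\sigma q-o(|\xi-\xi_0|)$. These two inequalities give $q+|\xi-\xi_0|\le C_\sigma h(f_\theta,f_0)$, with $C_\sigma$ depending on $\sigma$. It follows that

$$\|\phi_0\|_2\le h(f_\theta,f_0)+\|\sqrt{(1-q)f_\xi}-\sqrt{f_0}\|_2\le h(f_\theta,f_0)+q+C|\xi-\xi_0|\le C_\sigma'n^{(\eta-1)/2}.$$

But convexity of $\Delta_\gamma$ and (B.5) give $\|\phi_0\|_2^2\ge n^{2\eta-1}$ on $Z^+$, a contradiction.

*Step 2: $Z^0$ contributes little.* If $z\in Z^0$, then $(\gamma_j')\notin\mathcal G$, or some $\rho(\gamma_j')\le t_n$, or some ratio $q_j/\tau_n(\gamma_j')$ lies in $(n^{-\eta},n^{2\eta}]$. Thus

$$\tilde\nu_\lambda(Z^0)\le\eta+Ct_n^d+r(e^{2\eta c}-e^{-\eta c}).$$

By (A.6) and (A.8), $\mathbb E_M\int_{U\times Z^0}R_n\,d\Pi_\lambda\le C_M(\eta+o(1))s_n$. Here the constant depends on $c$ but not on $\eta$.

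*Step 3: on $Z^-$ the extra components do not affect the likelihood.* For $z\in Z^-$ we have $q\le3rn^{-1/2-\eta}$. By convexity and (B.5), also $n\|\phi_0\|_2^2\le r^2n^{-\eta}$. Let $\phi_\xi=\sqrt{f_\xi+u}-\sqrt{f_\xi}$. Since

$$\phi_\xi^2+2\phi_\xi\sqrt{f_\xi}=u=\phi_0^2+2\phi_0\sqrt{f_0},$$

considering separately the points where $\phi_\xi\le\phi_0$ and where $\phi_\xi>\phi_0$ gives

$$\phi_\xi^2\le\phi_0^2+2\phi_0\,|\sqrt{f_\xi}-\sqrt{f_0}|.$$

By Cauchy–Schwarz and (A.7), $n\|\phi_\xi\|_2^2\to0$ uniformly over $z\in Z^-$ and $|\xi-\xi_0|\le bn^{-1/2}$, for each fixed $b$. Moreover, $h(f_\theta,f_\xi)\le q+\|\phi_\xi\|_2$. So (A.1) shows that $E_0|R_n(\xi,z)-\prod_t(f_\xi/f_0)(Y_t)|\to0$, with the same uniformity. Use (A.5) on this ball and the last part of Lemma A.2 outside it, and then let $b\to\infty$. We obtain

$$\sup_{z\in Z^-}\mathbb E_M\Big|\int_UR_n(\xi,z)\,\omega_\lambda(\xi)\,d\xi-\frac{C^\circ}{K_0}J_n\Big|=o(n^{-D/2}).$$

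Finally, (A.6) and D give

$$\nu_\lambda(Z^-)=\Big(\frac{K_0}K+o(1)\Big)\Big(e^{-\eta c}\int e^{-c\beta_n}\,d\pi\Big)^r\to\frac{K_0}Ke^{-r\eta c}\varphi(c)^r .$$

*Step 4: conclusion.* The $K^{\underline{K_0}}$ relabelings of $U\times Z^-$ are disjoint. Together with (A.10) and Step 1, this gives

$$0\le X_n(\lambda)-K^{\underline{K_0}}\int_{U\times Z^-}R_n\,d\Pi_\lambda\le\int_{\mathcal N_n^c}R_n\,d\Pi_\lambda+K^{\underline{K_0}}\int_{U\times Z^0}R_n\,d\Pi_\lambda .$$

Lemma A.3 and Steps 2 and 3 now yield

$$\limsup_n\,s_n^{-1}\,\mathbb E_M\big|X_n(\lambda)-\Psi(c)M_n/p_0^{(n)}(Y)\big|\le C_M\,\eta .$$

Since $\eta$ can be taken arbitrarily small for each $M$, and $M$ arbitrarily large, the difference is $o_{P_0}(s_n)$. By (A.9), we may divide it by $M_n/p_0^{(n)}(Y)$. ∎

Conditions C1–C4 are inherited by the model with $K_0+r'$ components, for any $0\le r'\le r$. The proposition and its proof apply to each of these models with the same $J_n$. When $r'=0$ there is no $z$, and Steps 1 and 2 are not needed. We now use these models to separate the terms of (A.3).

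For $\lambda=c/\ell$ and $0\le j\le r$, define

$$Q_{n,j}(c)=\frac{W_{K_0+j}(\lambda)}{\lambda^{K_0}(n-1)!\,C^\circ J_n\,p_0^{(n)}(Y)} .$$

These are polynomials in $c$ with nonnegative coefficients, and (A.3) becomes

$$\frac{m_{c/\ell}}{M_n}=\frac{c^{K_0-1}}{e_{n,K}(c)}\sum_{j=0}^rr^{\underline j}\,Q_{n,j}(c)+\mathcal E_n(c).\tag{B.6}$$

Here $\mathcal E_n\ge0$ collects the terms with $k<K_0$, and is zero if $K_0=1$.

**Proposition B.3.** *For all $c_1,v>0$, $\sup_{c\le c_1}\mathcal E_n(c)=O_{P_0}(n^{-v})$. Under D, in probability,*

$$Q_{n,j}(c)\to e^{K_0c}\,\frac{(e^c\varphi(c)-1)^j}{j!}$$

*uniformly on $[0,c_1]$, together with the first derivatives.*

*Proof.* Let $K_0\ge2$, and let $m'_\lambda$ be the marginal likelihood of the model with $K_0-1$ components. By (A.3) and monotonicity of $W_k(\lambda)/\lambda$, we have $\sup_{c\le c_1}\mathcal E_n(c)\le Cm'_{c_1/\ell}/M_n$. By Lemma A.4, $\mathcal N_n$ contains no mixture with fewer than $K_0$ positive weights. Lemma A.3, with an arbitrarily large power, and (A.9) give the first claim.

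Apply Proposition B.2 and (B.6) to the model with $K_0+r'$ components. For each $c>0$,

$$\sum_{j=0}^{r'}r'^{\,\underline j}\,Q_{n,j}(c)\xrightarrow{P_0}e^{K_0c}\big(e^c\varphi(c)\big)^{r'},\qquad r'=0,\dots,r .$$

This linear system is triangular and invertible, and by the binomial theorem the stated limits solve it. So convergence holds for each $c>0$.

Every subsequence has a further subsequence along which convergence holds almost surely at all positive rationals. Since $|Q_{n,j}(\zeta)|\le Q_{n,j}(|\zeta|)$ for complex $\zeta$, the polynomials are then locally bounded on $\mathbb C$. The limits are entire because $\beta$ is bounded. Vitali's theorem gives locally uniform convergence on $\mathbb C$, and hence convergence of the derivatives. ∎

### B.3 Proof of Theorem 2.1

The estimate for $M_n$ follows from $\log(n^{D/2}J_n)=O_{P_0}(1)$. By (B.6) and Proposition B.3, $m_{c/\ell}/M_n\to\Psi(c)$ uniformly on each $[0,c_1]$. By (B.3) and (A.9), for every $\epsilon>0$,

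$$\lim_{c_1\to\infty}\limsup_nP_0\Big(\sup_{c_1/\ell\le\lambda\le L_n}m_\lambda/M_n>\epsilon\Big)=0 .$$

Since $\Psi(c)\to0$ as $c\to\infty$, this proves (a). Part (b) follows because $\Psi$ is continuous on $[0,\infty]$ and $L_n\ell\to\infty$.

If $K_0=1$, then $\mathcal E_n=0$, and the derivative of $c\mapsto m_{c/\ell}$, divided by $M_n$, converges uniformly on $[0,1]$ to $\Psi'<0$. With probability tending to one, this function is strictly decreasing on $[0,1]$ and, by (b), $\hat\lambda_n\ell\le1$. This proves (c). ∎

### B.4 Proof of Theorem 2.2

By (A.9), (A.8) and Lemma A.5, both tails of $\log(n^{D/2}J_n)$ decay exponentially, uniformly in $n$. Let $V_n(\lambda)=\log(m_\lambda/M_n)$. Then

$$KL(p_0^{(n)}\Vert m_\lambda)=-E_0V_n(\lambda)-E_0\log\{M_n/p_0^{(n)}(Y)\}.$$

The last term does not depend on $\lambda$ and equals $-\log s_n+O(1)$. By (B.4) and Lemma A.5, the positive parts $V_n(\lambda)_+$, for $\lambda\le L_n$, are uniformly integrable.

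Fix $c>0$ and put $\lambda=c/\ell$. Since $f_\theta\ge(1-q)f_\xi$, restricting to $U\times\{q\le1/n\}$ gives

$$X_n(\lambda)\ge C^{-1}(1-1/n)^n\,\nu_\lambda(q\le1/n)\,\lambda^{K_0-1}J_n .$$

By (A.6), $\nu_\lambda(q\le1/n)\ge C^{-1}(rn)^{-r\lambda}$, which is bounded away from zero. So $V_n(c/\ell)$ is bounded below by a constant, and Theorem 2.1 gives $E_0V_n(c/\ell)\to\log\Psi(c)$. Hence

$$\liminf_nE_0V_n(\lambda_n^*)\ge\log\max\Psi .$$

Suppose that $\lambda_n^*\ell\to\bar c\in[0,\infty]$ along a subsequence. Theorem 2.1(a) and uniform integrability of the positive parts give $\limsup E_0V_n(\lambda_n^*)\le\log\Psi(\bar c)$ along it. Therefore $\bar c\in\mathcal C^*$ and $E_0V_n(\lambda_n^*)\to\log\max\Psi$, which proves both claims. ∎

### B.5 Proof of Theorem 2.3

The hypothesis forces $K_0\ge2$. Put $\lambda=\bar L_n\in[1,n]$ and

$$\bar s_n=n^{-D/2-rd/4}\lambda^{(K_0-1)/2}\ge n^{-D/2}.$$

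Partition $\{1,\dots,K\}$ into blocks $I_i$ of sizes $Kp_i^o$. For $\delta\in(0,1]$ let $\tau=\delta/(C\sqrt n)$, with $C$ large. Let $S$ be the set of $\theta$ such that, for all $i$ and all $j\in I_i$, with $u_j=\gamma_j-\gamma_i^o$,

$$|Kp_j-1|\le\frac1{2\sqrt\lambda},\qquad\Big|\sum_{j\in I_i}p_j-p_i^o\Big|\le\tau,\qquad|u_j|\le\sqrt\tau,\qquad\Big|\sum_{j\in I_i}p_ju_j\Big|\le\tau .$$

On $S$, C5 gives $h^2(f_\theta,f_0)\le\int(f_\theta-f_0)^2/f_0\le\delta^2/n$.

We bound $\Pi_\lambda(S)$ from below. On $S$ we have $\sum_j\log(Kp_j)\ge-\sum_j(Kp_j-1)^2\ge-K/(4\lambda)$, so the density (A.4) is at least $C^{-1}\lambda^{(K-1)/2}$. The admissible weights have volume at least $C^{-1}\tau^{K_0-1}\lambda^{-r/2}$, as one sees by using $K_0-1$ block sums and $r$ within-block differences as coordinates. Given the weights, all but one of the $u_j$ in each block can range over a ball of radius $\sqrt\tau/C$, and the last one over a ball of radius $\tau$. Hence

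$$\Pi_\lambda(S)\ge C^{-1}(\tau\sqrt\lambda)^{K_0-1}\tau^{K_0d+rd/2}\ge C^{-1}\delta^{D+rd/2}\,\bar s_n .$$

By (A.2),

$$P_0\big(X_n(\bar L_n)<C^{-1}\delta^{D+rd/2}\bar s_n\big)\le4\delta,\qquad0<\delta\le1.\tag{B.7}$$

Let $\mathcal I_n=[0,L]$ with $L$ fixed and arbitrary or, if $a=1$, let $\mathcal I_n=[0,\bar L_nn^{-\epsilon}]$. The dyadic argument leading to (B.4) gives $\mathbb E_M\sup_{\mathcal I_n}X_n\le C_M\sigma_n$, where, respectively,

$$\sigma_n=s_n\qquad\text{or}\qquad\sigma_n=s_n+\ell\,n^{v\eta-\epsilon(K_0-1)/2}\,\bar s_n .$$

For $\eta$ small, $\sigma_n=o(\bar s_n)$ in both cases. Comparison with (B.7) gives $P_0(\hat\lambda_n\in\mathcal I_n)\to0$. Lemma A.5 gives $E_0\log X_n(\lambda')\le\log\sigma_n+C$ for $\lambda'\in\mathcal I_n$, whereas (B.7) gives $E_0\log X_n(\bar L_n)\ge\log\bar s_n-C$. So $\lambda_n^*\notin\mathcal I_n$ for large $n$. ∎

### B.6 Proof of Corollary 2.4

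The set $U$ and the integral $J_n$ can be chosen independently of $\zeta$. So $M_n$ depends on $\zeta$ only through the factor $\prod_i\pi_\zeta(\gamma_i^o)$. Moreover,

$$|\log m_{\lambda,\zeta'}-\log m_{\lambda,\zeta}|\le K\sup_\gamma|\log\pi_{\zeta'}(\gamma)-\log\pi_\zeta(\gamma)| .$$

A finite covering therefore makes Theorem 2.1(a) uniform in $\zeta$. Up to a common normalization, the limit is $c^{K_0-1}e^{-rc/2}\prod_i\pi_\zeta(\gamma_i^o)$, and the claim follows. ∎

### B.7 Proofs of Theorem 3.1 and Corollary 3.2

The posterior probability of $\{H_n=K_0+j\}$ is the $j$-th term of (B.6) divided by the total. On the stated range of $\lambda$, Proposition B.3 gives $\mathcal E_n(c)/c^{K_0-1}\to0$ uniformly, and hence

$$\Pi_\lambda(H_n=K_0+j\mid Y)=\binom rj\frac{(e^c\varphi(c)-1)^j}{(e^c\varphi(c))^r}+o_{P_0}(1)$$

uniformly. This is the stated binomial law. If $K_0=1$, the formula holds down to $\lambda=0$, since $\mathcal E_n=0$. By Theorem 2.1, it applies to $\hat\lambda_n$. Under (3), $e^c\varphi(c)=e^{c/2}$ and $\hat\lambda_n\ell\to2x$, which gives the remaining claims of Theorem 3.1.

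For Corollary 3.2, let $b$ be the rate of the hyperprior. The posterior density of $c=\lambda\ell$ is proportional to $c^{\alpha-1}e^{-bc/\ell}m_{c/\ell}/M_n$. On each $[0,c_1]$, this converges in $L_1$ to $c^{\alpha-1}\Psi(c)$. By Proposition B.1 with $\eta$ small,

$$s_n^{-1}\,\mathbb E_M\int_{c_1}^\infty c^{\alpha-1}e^{-bc/\ell}X_n(c/\ell)\,dc\le C_M\int_{c_1}^\infty c^{\alpha+K_0-2}e^{-\kappa c}\,dc+o(1).$$

Together with (A.9), this proves convergence in total variation. Under (3), Theorem 3.1 then shows that $\Pi(H_n=K_0\mid Y)$ converges to the mean of $e^{-rc/2}$ under the limiting Gamma law, which is $2^{-(\alpha+K_0-1)}$. ∎

## C Details for the examples

### C.1 Proof of Proposition 3.3

Condition C2 follows from (ii). For C3 we use the compactness argument of Chen (1995) and Rousseau and Mengersen (2011). Let $N(\theta)=\sum_jp_j\rho(\gamma_j)^2$, and suppose that $N(\theta_m)>0$ and $\|f_{\theta_m}-f_0\|_1=o(N(\theta_m))$.

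Along a subsequence, each atom converges to a true atom, converges to another point of $\Gamma$, or has no accumulation point in $\Gamma$. Expand the atoms of the first kind to second order, and replace those of the second kind by their limits. This gives

$$f_{\theta_m}-f_0=F_m+G_m+o(N(\theta_m))\quad\text{in }L_1,$$

where $F_m$ lies in a fixed finite-dimensional space and $G_m\ge0$ is the contribution of the atoms of the third kind.

The matrix of coefficients of the second derivatives at $\gamma_i^o$ in $F_m$ has trace $\frac12\sum p_j|\gamma_j-\gamma_i^o|^2$, summed over the atoms converging to $\gamma_i^o$. The coefficient of each other limit density is the total weight of the atoms converging to its parameter. So (ii) gives $\|F_m\|_1+\|G_m\|_1\ge N(\theta_m)/C$.

Also, $|F_m|\le\|F_m\|_1F$ for a fixed integrable $F$. By (iii) and dominated convergence, $\int\min(|F_m|,G_m)=o(\|F_m\|_1+\|G_m\|_1)$. Since $|F_m+G_m|\ge|F_m|+G_m-2\min(|F_m|,G_m)$, we get $\|f_{\theta_m}-f_0\|_1\ge N(\theta_m)/C$, a contradiction. ∎

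### C.2 Gaussian kernels

Condition C1 is immediate in both examples. On $\{|\gamma|\le S,\ |\Sigma^{-1}|\le S\}$, the map $\gamma\mapsto g_\gamma$ is Lipschitz in $L_1$ with constant at most $CS$. Markov's inequality, with $S$ a power of $1/t$, then gives C4.

We use the standard fact that the functions $t\mapsto\exp(i\mathsf m^Tt-t^T\Sigma t/2)$, for distinct $(\mathsf m,\Sigma)$, are linearly independent over the polynomials in $t$. By Fourier transformation, it gives C2 in both examples and assumption (ii) of Proposition 3.3 in Example 3.1. In that example, (i) and (iii) are clear, while (3) and C5 follow from $f_0\ge p_i^og_{\gamma_i^o}$ by Gaussian integration.

*Condition C3 in Example 3.2.* Allow positive semidefinite covariances, so that $\theta$ ranges over a closed semialgebraic set. Each moment of the mixture is a polynomial in $\theta$. As in Belkin and Sinha (2010), Hilbert's basis theorem shows that agreement with $f_0$ in finitely many moments implies agreement in all moments. The characteristic functions, being entire, then coincide, and linear independence gives $N(\theta)=0$. Let $F(\theta)$ be the sum of the absolute differences of these finitely many moments.

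We now apply the semialgebraic Łojasiewicz inequality (Bochnak, Coste and Roy, 1998, Theorem 2.6.6 and Proposition 2.6.2). It states that if $F$ and $N$ are continuous semialgebraic functions on a closed semialgebraic set, and $N$ vanishes wherever $F$ does, then

$$|N(\theta)|^k\le C(1+|\theta|^2)^{k'}|F(\theta)|$$

for some positive integers $k,k'$.

Let $\delta=\|f_\theta-f_0\|_1$, which we may assume positive and small, and let $S=C'\log(1/\delta)$ with $C'$ large. A component with $|\gamma|>S$ gives probability at least $1/C$ to $\{|y|^2>S/C\}$, whereas $f_0$ gives this set probability at most $\delta$. So these components have total weight at most $C\delta$. Move them to $\gamma_1^o$ and call the result $\theta'$. Then

$$|\theta'|\le CS,\qquad\|f_{\theta'}-f_0\|_1\le C\delta,\qquad N(\theta)\le N(\theta')+C\delta .$$

By Cauchy–Schwarz, $F(\theta')\le C\delta^{1/2}S^{C}$. Hence $N(\theta)\le C\delta^{1/(3k)}$, which is C3.

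*The detection exponent in one dimension.* The following computation is in line with the heteroscedastic detection boundary of Cai, Jeng and Jin (2011). We have $\Delta_\gamma(q)\asymp q\int g_\gamma\min(1,qg_\gamma/f_0)$ and

$$\log(g_\gamma/f_0)(y)=\tfrac12y^2(\sigma_0^{-2}-\sigma^{-2})+O(1+|y|).$$

If $\sigma^2<2\sigma_0^2$, then $\int g_\gamma^2/f_0<\infty$ and $\beta_n(\gamma)\to1/2$. Otherwise, the $g_\gamma$-probability of $\{g_\gamma/f_0>s\}$ is $s^{-\sigma_0^2/(\sigma^2-\sigma_0^2)+o(1)}$ as $s\to\infty$. Then $\Delta_\gamma(q)=q^{\sigma^2/(\sigma^2-\sigma_0^2)+o(1)}$ as $q\to0$, and so $\beta_n(\gamma)\to1-\sigma_0^2/\sigma^2$.

## References

Alamichel, L., Bystrova, D., Arbel, J. and Kon Kam King, G. (2024). Bayesian mixture models (in)consistency for the number of clusters. *Scand. J. Statist.* 51. arXiv:2210.14201.

Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

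Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika* 110. arXiv:2205.12924.

Belkin, M. and Sinha, K. (2010). Polynomial learning of distribution families. *Proc. 51st IEEE FOCS*.

Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer.

Cai, T. T., Jeng, X. J. and Jin, J. (2011). Optimal detection of heterogeneous and heteroscedastic mixtures. *J. R. Stat. Soc. B* 73.

Cai, T. T. and Wu, Y. (2014). Optimal detection of sparse mixtures against a given null distribution. *IEEE Trans. Inform. Theory* 60. arXiv:1211.2265.

Chen, J. (1995). Optimal rate of convergence for finite mixture models. *Ann. Statist.* 23.

Ghosal, S. and van der Vaart, A. (2017). *Fundamentals of Nonparametric Bayesian Inference*. Cambridge University Press.

Hairault, A., Robert, C. P. and Rousseau, J. (2022). Evidence estimation in finite and infinite mixture models and applications. Preprint.

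Ho, N. and Nguyen, X. (2016). Convergence rates of parameter estimation for some weakly identifiable finite mixtures. *Ann. Statist.* 44.

Malsiner-Walli, G., Frühwirth-Schnatter, S. and Grün, B. (2016). Model-based clustering based on sparse finite Gaussian mixtures. *Stat. Comput.* 26.

Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *J. Mach. Learn. Res.* 15.

Nobile, A. (2004). On the posterior distribution of the number of components in a finite mixture. *Ann. Statist.* 32.

Ohn, I. and Lin, L. (2023). Optimal Bayesian estimation of Gaussian mixtures with growing number of components. *Bernoulli* 29.

Petrone, S., Rousseau, J. and Scricciolo, C. (2014). Bayes and empirical Bayes: do they merge? *Biometrika* 101.

Rizzelli, S., Rousseau, J. and Petrone, S. (2024). Empirical Bayes in Bayesian learning: understanding a common practice. arXiv:2402.19036.

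Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. *J. R. Stat. Soc. B* 73, 689–710.
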